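\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^{d-1}}
\newcommand{\capp}{{\rm cap}_p}
\newcommand{\cA}{{\mathcal A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of the $L^\infty$ asymptotics for the $p$-Laplacian\\
in $\R^d$ perforated along a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p<d$. We study the $p$-equilibrium potential $u^\eps$ of a union of small
cavities of equal $p$-capacity, attached to $\eps$-separated, asymptotically
equidistributed points of the unit sphere in $\R^d$. Gordon, Nazarov and Peres
found the limiting capacity of this union and proved that an explicit ansatz
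approximates $u^\eps$ both uniformly and in energy. We give a short proof of their
results, with the same hypotheses and for all three regimes of cavity size. The
sharp lower bound for the energy follows by tracking two averages of $u^\eps$.
Uniform convexity then gives convergence of the gradients, and one application of
Harnack's inequality controls $u^\eps$ between the cavities. The proof needs no
energy estimates in cones, no classification of cavities into good and bad ones,
and no covering lemma.
\end{abstract}

\noindent{\bf Mathematics Subject Classification MSC 2020:} 35J92, 31C45, 35B27, 35B40.

\section{Introduction}

This note concerns the following problem, studied by Gordon, Nazarov and Peres
\cite{GNP}. Fix $1<p<d$ and put $\gamma=\frac{d-p}{p-1}$. For each small $\eps>0$
we are given a finite set $S=S(\eps)\subset\Sph$ of {\bf anchors}, at mutual
distances at least $\eps$, and compact sets $K_s\subset\bar B(0,1)$, $s\in S$. We
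are also given a number $\alpha=\alpha(\eps)\in(0,\frac1{80}]$ that tends to $0$
with $\eps$. The union of the cavities is
\[
\Gamma=\Gamma_\eps:=\bigcup_{s\in S}(s+\alpha\eps K_s),
\]
and $u=u^\eps$ denotes the Perron solution of
\begin{equation}\label{eq:bvp}
\Delta_pu=0\ \text{ in }\R^d\setminus\Gamma,\qquad u=1\ \text{ on }\Gamma,\qquad
u(x)\to0\ \text{ as }|x|\to\infty .
\end{equation}
No regularity of the sets $K_s$ is required. Writing $\mu$ for normalized surface
measure on $\Sph$ and $\capp$ for $p$-capacity, we impose three {\bf hypotheses}:
\begin{description}
\item[(${\bf H_1}$)] For some $\sigma>0$, the measures $\eps^{d-1}\sum_{s\in S}\delta_s$
converge weakly to $\sigma\mu$ as $\eps\to0$.
\item[(${\bf H_2}$)] For a fixed compact set $K\subset\bar B(0,1)$, we have
$\capp(K_s)=\capp(K)>0$ for every $\eps$ and $s$.
\item[(${\bf H_3}$)] $\alpha\eps^{-1/\gamma}\to\tau\in[0,\infty]$ as $\eps\to0$.
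\end{description}

Two capacities govern the problem. The first is that of the unit ball,
\[
b:=\capp(\bar B(0,1))=\gamma^{p-1}\omega_{d-1},
\]
where $\omega_{d-1}$ is the area of $\Sph$. The corresponding potential is
$U(x)=\min\{1,|x|^{-\gamma}\}$. The second is the sum of the capacities of the
individual cavities,
\[
\lambda_\eps:=|S|(\alpha\eps)^{d-p}\capp(K)
=\eps^{d-1}|S|\,(\alpha\eps^{-1/\gamma})^{d-p}\capp(K)
\ \longrightarrow\ \lambda:=\sigma\tau^{d-p}\capp(K)\in[0,\infty].
\]
With $q=\frac1{p-1}$, define
\begin{equation}\label{eq:AL}
A_*:=\frac{\lambda^q}{\lambda^q+b^q},\qquad L:=(\lambda^{-q}+b^{-q})^{1-p}.
\end{equation}
These are read as $A_*=L=0$ when $\tau=0$, and as $A_*=1$, $L=b$ when $\tau=\infty$.
Direct substitution shows that
\begin{equation}\label{eq:L}
L=A_*^p\,b+(1-A_*)^p\lambda\qquad\text{if }\tau<\infty .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{GNP}}]\label{t:1}
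Under ${\rm (H_1)}$--${\rm (H_3)}$, as $\eps\to0$ we have $\capp(\Gamma_\eps)\to L$,
and $u^\eps\to A_*U$ uniformly on every compact subset of $\R^d\setminus\Sph$.
\end{theorem}

To describe $u$ near the sphere, let $V^s_R$ be the Perron solution of
$\Delta_pV=0$ in $B(0,R)\setminus K_s$ with data $1$ on $K_s$ and $0$ on
$\partial B(0,R)$. Extend it by $1$ to $K_s$ and by $0$ outside the ball. The
ansatz of \cite{GNP}, denoted there by $u_{A_*}$, is
\begin{equation}\label{eq:ansatz}
v(x)=v^\eps(x):=A_*\,U\Bigl(\frac{x}{1+\eps}\Bigr)
+(1-A_*)\sum_{s\in S}V^s_{\frac1{10\alpha}}\Bigl(\frac{x-s}{\alpha\eps}\Bigr).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{GNP}}]\label{t:2}
Under ${\rm (H_1)}$--${\rm (H_3)}$, as $\eps\to0$ we have
\[
\|\nabla u-\nabla v\|_{L^p(\R^d)}\to0\qquad\text{and}\qquad
\|u-v\|_{L^\infty(\R^d)}\to0 .
\]
\end{theorem}

Our purpose is to prove both theorems briefly, from textbook facts alone.

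\medskip
\noindent{\bf Related work.}
The extra capacitary term in \eqref{eq:L} is an instance of the ``strange term'' of
Cioranescu and Murat \cite{CM}. Limits in Sobolev spaces for the $p$-Laplacian with
perforations along a hypersurface were obtained in \cite{KS14,KS16,GPPS}. The
uniform estimates above are due to \cite{GNP}. That proof bounds the energy of $u$
from below in narrow cones, using chains of balls, a division of the anchors into
good and bad ones, and the Besicovitch covering theorem. A two-scale averaging
argument then bounds the energy from above in every cone. The recent paper of
Gordon and Peres \cite{GP} on the case $p=d$ also works with energies in cones.

We retain several ideas from \cite{GNP}: the ansatz as an energy competitor,
H\"older's inequality along rays, the use of uniform convexity, the separation
estimate with its two radial barriers, and the final comparison of Perron
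solutions. All of these steps are proved below. Lemma \ref{l:cut} is Maz'ya's
argument for the capacitary Poincar\'e inequality \cite[Section 14.1.2]{Maz}, run
with the classical logarithmic cutoff so that the constant tends to $1$. Comparing
a function with its averages around the holes is also familiar in homogenization;
see Ansini and Braides \cite{AB}.

The simplification has three sources. First, a single global inequality replaces
all the estimates in cones. Second, we prove convergence of the gradients before
any pointwise convergence, so regions of high local energy never have to be
examined. Third, Harnack's inequality replaces the auxiliary boundary value problem
in a cored half-ball that is used for separation in \cite{GNP}.

\medskip
\noindent{\bf Roadmap.}
The formula for $L$ is the rule for two nonlinear conductors, $\lambda$ and $b$,
connected in series. The potential falls from $1$ to its average around the
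cavities, and then from this average to $0$ at infinity. After the preliminaries
and the upper bound for the energy in Section \ref{s:pre}, we turn this picture into
a lower bound in Section \ref{s:low}. Section \ref{s:bulk} deduces the convergence of
the gradients and Theorem \ref{t:1}. Section \ref{s:sep} bounds $u$ between the
cavities, and Section \ref{s:unif} finishes the proof of Theorem \ref{t:2}.

\section{Preliminaries}\label{s:pre}

\subsection{Notation and standard facts}

We write $E(\psi,D)=\int_D|\nabla\psi|^p$, $E(\psi)=E(\psi,\R^d)$ and
$p^*=\frac{dp}{d-p}$. The {\bf cells} and their union are
\[
B_s:=B(s,\eps/10),\qquad N:=\bigcup_{s\in S}B_s .
\]
The cells have disjoint closures, and $B_s\cap\Gamma=s+\alpha\eps K_s$. The positive
constants $c,C$ may change from line to line, but never depend on $\eps$ or on the
parameter $\delta$ introduced later.

Given an open set $\Omega$ and bounded data $f$ on $\partial\Omega$ (which includes
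$\infty$ if $\Omega$ is unbounded), the \emph{upper class} consists of the
$p$-superharmonic functions $\psi$ in $\Omega$ that are bounded below and satisfy
$\liminf_{x\to y}\psi(x)\ge f(y)$ for all $y\in\partial\Omega$. Its pointwise
infimum is the upper solution. The lower solution is defined symmetrically and never
exceeds the upper one. When they agree, they are the \emph{Perron solution}
\cite[Chapter 9]{HKM}. By definition, Perron solutions are monotone in the data and
commute with affine changes of the data. In particular, if two sets of data differ
by at most a given constant, so do their Perron solutions.

We use the following facts.
\begin{description}
\item[(F1)] \emph{Sobolev inequalities} \cite[Section 4.5]{EG}. There is $C=C(d,p)$
such that $\|\psi\|_{p^*}\le C\|\nabla\psi\|_p$ for $\psi\in C_0^\infty(\R^d)$, and
$\|\psi-a\|_{L^{p^*}(B)}\le C\|\nabla\psi\|_{L^p(B)}$ whenever $B$ is a ball and $a$
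is the mean of $\psi\in H^{1,p}(B)$ over $B$.

\item[(F2)] \emph{Dirichlet's principle} \cite[Chapter 2, Theorems 9.33 and 9.35]{HKM}.
Let $\Omega$ be a ball or $\R^d$, and let $T\subset\Omega$ be compact. Let
$\cA(T,\Omega)\subset L^{p^*}$ be the closure of the convex set
$\{\psi\in C_0^\infty(\Omega):\psi=1\text{ near }T\}$ in the norm
$\|\nabla\psi\|_p$. The minimum of $E$ on $\cA(T,\Omega)$ is the capacity
$\capp(T,\Omega)$. It is attained by the Perron solution with data $1$ on $T$ and $0$
on $\partial\Omega$, extended by $1$ to $T$; this function is $p$-harmonic in
$\Omega\setminus T$. Any compactly supported Lipschitz function that equals $1$ on $T$
and vanishes outside $\Omega$ has energy at least $\capp(T,\Omega)$. We omit $\Omega$
from the notation when $\Omega=\R^d$.

\item[(F3)] \emph{Comparison} \cite[7.6]{HKM}. If $h_1,h_2$ are bounded and
$p$-harmonic in an open set, and $\limsup h_1\le\liminf h_2$ at every boundary point
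(including $\infty$ for an unbounded set), then $h_1\le h_2$.

\item[(F4)] \emph{Harnack's inequality and equicontinuity}
\cite[Theorems 6.2 and 6.6]{HKM}. If $h\ge0$ is $p$-harmonic in $B(x,2r)$, then
$\sup_{B(x,r)}h\le C(d,p)\inf_{B(x,r)}h$. A uniformly bounded family of $p$-harmonic
functions in an open set is equicontinuous on compact subsets.

\item[(F5)] \emph{Uniform convexity} of $L^p(\R^d;\R^d)$ \cite{Cl,Bo}. If
$\|f_n\|_p$, $\|g_n\|_p$ and $\|\frac12(f_n+g_n)\|_p$ have the same finite limit, then
$\|f_n-g_n\|_p\to0$.
\end{description}
In particular, $E(u)=\capp(\Gamma)$. Since $U(\cdot/(1+\eps))$ is in the upper class
for \eqref{eq:bvp}, we also have $0\le u(x)\le U(x/(1+\eps))\le1$.

The next observation lets us use comparison without any regularity of the cavities.

\begin{lemma}\label{l:res}
If $D$ is an open ball with $\partial D\cap\Gamma=\emptyset$, then $u$ is the Perron
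solution in $D\setminus\Gamma$ with data $u$ on $\partial D$ and $1$ on $\Gamma$.
\end{lemma}

\begin{proof}
Every function in the upper class for \eqref{eq:bvp} is lower semicontinuous and at
least $u$ off $\Gamma$. Its restriction to $D\setminus\Gamma$ is therefore in the upper
class for the local problem, so the local upper solution is at most $u$.
Symmetrically, the local lower solution is at least $u$.
\end{proof}

\subsection{A logarithmic cutoff}

\begin{lemma}\label{l:cut}
Let $T\subset\bar B(0,1)$ be compact, let $R\ge2$, and put $B=B(0,R)$. With
$\theta=C(d,p)(\log R)^{\frac1d-1}$, we have:
\begin{itemize}
\item[(a)] $\capp(T,B)\le(1+\theta)^p\,\capp(T)$;
\item[(b)] if $\psi\in\cA(T)$ has mean $a$ over $B$, then
$|1-a|^p\,\capp(T)\le(1+\theta)^pE(\psi,B)$.
\end{itemize}
\end{lemma}

\begin{proof}
By density and (F1), we need only consider $\psi\in C_0^\infty(\R^d)$ with $\psi=1$
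near $T$. Let $\eta=1$ on $\bar B(0,1)$, $\eta=0$ outside $B$, and
$\eta(x)=\log(R/|x|)/\log R$ in between. Then
$\|\nabla\eta\|_d^d=\omega_{d-1}(\log R)^{1-d}$. For any real $a$, the Lipschitz
function $\eta(\psi-a)$ equals $1-a$ on $T$ and vanishes outside $B$. Since
$\frac1p=\frac1d+\frac1{p^*}$, (F2) and H\"older's inequality give
\[
|1-a|\,\capp(T,B)^{1/p}\le\|\nabla(\eta(\psi-a))\|_p
\le\|\nabla\psi\|_{L^p(B)}+\|\nabla\eta\|_d\,\|\psi-a\|_{L^{p^*}(B)} .
\]
For (a), take $a=0$, apply the first inequality in (F1), and minimize over $\psi$.
For (b), let $a$ be the mean, apply the second inequality in (F1), and use
$\capp(T)\le\capp(T,B)$.
\end{proof}

From now on $R=1/(10\alpha)$. Thus $x\mapsto s+\alpha\eps x$ maps $B(0,R)$ onto $B_s$,
and $\theta\to0$ as $\eps\to0$.

\subsection{Energy of the ansatz}

The function $U(\cdot/(1+\eps))$ and the sum over $s$ in \eqref{eq:ansatz} both belong
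to $\cA(\Gamma)$. Hence so does their convex combination $v$. The gradient of the
first function vanishes in $B(0,1+\eps)$, while the terms of the sum vanish outside
the disjoint cells $B_s\subset B(0,1+\eps)$. By scaling, Lemma \ref{l:cut}(a) and
${\rm (H_2)}$,
\begin{align*}
E(v)&=A_*^p(1+\eps)^{d-p}b+(1-A_*)^p(\alpha\eps)^{d-p}\sum_{s\in S}\capp(K_s,B(0,R))\\
&\le A_*^p(1+\eps)^{d-p}b+(1-A_*)^p(1+\theta)^p\lambda_\eps .
\end{align*}
The last line tends to $L$. This is \eqref{eq:L} if $\tau<\infty$, and if $\tau=\infty$
its second term is zero. Therefore
\begin{equation}\label{eq:up}
E(u)\le E(v)\le L+o(1).
\end{equation}

\section{Bounding the energy of $u$ from below}\label{s:low}

\begin{lemma}\label{l:low}
We have $\liminf_{\eps\to0}E(u)\ge L$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,\frac12)$ and let $\eps<\delta$ be small. Define
\[
f(x):=u\Bigl((1+\delta)\frac{x}{|x|}\Bigr),\qquad
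a:=\frac1{|N|}\int_Nu,\qquad m:=\int_{\Sph}f\,d\mu .
\]
We bound the three terms in the identity $1=(1-a)+(a-m)+m$. In Steps 2 and 3 we use
that a Sobolev function, suitably defined on a null set, is locally absolutely
continuous on almost every ray from the origin \cite[Section 4.9]{EG}.

\smallskip
\noindent{\bf Step 1: from the cavities to the cells.}
Let $a_s$ be the mean of $u$ over $B_s$. Lemma \ref{l:cut}(b), applied to $T=K_s$ and
$\psi(x)=u(s+\alpha\eps x)$, gives
\[
(1-a_s)^p(\alpha\eps)^{d-p}\capp(K)\le(1+\theta)^pE(u,B_s).
\]
Since $a$ is the average of the numbers $a_s$, summing over $s$ and using Jensen's
inequality yields
\begin{equation}\label{eq:drop1}
1-a\le(1+\theta)\,\lambda_\eps^{-1/p}E(u,N)^{1/p}.
\end{equation}

\noindent{\bf Step 2: from the cells to the sphere of radius $1+\delta$.}
For $y\in\Sph$ put $g(y)=\int_{1-\delta}^{1+\delta}|\nabla u(ty)|\,dt$. Then
$|u(x)-f(x)|\le g(x/|x|)$ for almost every $x\in N$. The set $N$ lies in the shell
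$\{1-\eps<|x|<1+\eps\}$, and $|N|\ge c\eps$ by ${\rm (H_1)}$. Polar coordinates,
H\"older's inequality and the bound $E(u)\le C$ from \eqref{eq:up} give
\[
\frac1{|N|}\int_N|u-f|\le C\int_{\Sph}g\,d\mu
\le C\int_{1-\delta<|x|<1+\delta}|\nabla u|\le C\delta^{1-1/p}.
\]
By ${\rm (H_1)}$, normalized Lebesgue measure on $N$ converges weakly to $\mu$. Weak
convergence is uniform on bounded equicontinuous families of test functions. For
fixed $\delta$ and small $\eps$, the functions $f=f^\eps$ form such a family on
$\{\frac12\le|x|\le2\}$, by (F4). Hence $|N|^{-1}\int_Nf-m\to0$, and
\begin{equation}\label{eq:drop2}
|a-m|\le C\delta^{1-1/p}+o(1)\qquad\text{as }\eps\to0 .
\end{equation}

\noindent{\bf Step 3: from that sphere to infinity.}
Since $u$ vanishes at infinity and $\int_1^\infty t^{-\frac{d-1}{p-1}}dt=1/\gamma$,
H\"older's inequality gives, for almost every $y\in\Sph$,
\[
f(y)^p\le\Bigl(\int_{1+\delta}^\infty|\nabla u(ty)|\,dt\Bigr)^p
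\le\gamma^{1-p}\int_{1+\delta}^\infty|\nabla u(ty)|^p\,t^{d-1}dt .
\]
Integrate in $y$, use Jensen's inequality, and recall that
$b=\gamma^{p-1}\omega_{d-1}$. As $N\subset B(0,1+\delta)$, we get
\begin{equation}\label{eq:drop3}
m\le b^{-1/p}E(u,\R^d\setminus N)^{1/p}.
\end{equation}

Now add \eqref{eq:drop1}--\eqref{eq:drop3} and apply H\"older's inequality to the sum
of the two energy terms:
\[
1-C\delta^{1-1/p}-o(1)\le(1+\theta)\bigl(\lambda_\eps^{-q}+b^{-q}\bigr)^{\frac{p-1}p}E(u)^{1/p}.
\]
For every $\tau\in[0,\infty]$ we have $(\lambda_\eps^{-q}+b^{-q})^{1-p}\to L$. The lemma
follows on letting $\eps\to0$ and then $\delta\to0$.
\end{proof}

\section{Convergence in energy and in the bulk: Proof of Theorem \ref{t:1}}\label{s:bulk}

By \eqref{eq:up} and Lemma \ref{l:low}, both $E(u)=\capp(\Gamma_\eps)$ and $E(v)$ tend
to $L$. Since $u$ minimizes the convex functional $E$ on the convex set $\cA(\Gamma)$,
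which contains $v$,
\[
E(u)\le E\Bigl(\frac{u+v}2\Bigr)\le E(v).
\]
Uniform convexity (F5) now gives
\begin{equation}\label{eq:grad}
\|\nabla u-\nabla v\|_p\to0,
\end{equation}
and then $\|u-v\|_{p^*}\to0$ by (F1).

On any compact subset of $\R^d\setminus\Sph$ we have $v=A_*U(\cdot/(1+\eps))$ for small
$\eps$. Thus $u^\eps\to A_*U$ in $L^{p^*}_{\rm loc}(\R^d\setminus\Sph)$. By (F4), the
functions $u^\eps$ with $\eps$ small are equicontinuous on each such compact set. The
Arzel\`a--Ascoli theorem shows that the convergence is locally uniform. \qed

\section{A separation estimate}\label{s:sep}

The following version of \cite[Theorem 5.1]{GNP} shows that, outside the cells, $u$
cannot rise much above its values on a nearby sphere.

\begin{lemma}\label{l:sep}
Let $\eps<\delta<\frac12$ and $M=\max_{|x|=1+\delta}u(x)$. Then, with $C=C(d,p)$,
\[
u\le M+C\delta\,\frac{\alpha^\gamma}{\eps}\qquad\text{on }\ G:=\bar B(0,1+\delta)\setminus N .
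\]
\end{lemma}

\begin{proof}
The function $u$ is continuous on the compact set $G$. Let $F=\max_Gu$; we may assume
that $F>M$. By the maximum principle, $F=u(x_0)$ for some $s\in S$ and some
$x_0\in\partial B_s$. We estimate $F-u(y)$ from both sides at the point
$y=(1+\eps/5)s$.

Comparison in the shell $\alpha\eps<|x-s|<\eps/10$ gives
$u(x)\le F+(\alpha\eps/|x-s|)^\gamma$ there. Indeed, the right side is $p$-harmonic, is
at least $1$ on the inner sphere, and is at least $F$ on the outer one. The adjacent
shell $\eps/10\le|x-s|<\eps/2$ lies in $G$, so $u\le F$ on it. It follows that
\[
w:=F+(20\alpha)^\gamma-u
\]
is nonnegative and $p$-harmonic in $\eps/20<|x-s|<\eps/2$. Both $x_0$ and $y$ lie in
the connected set $\eps/10\le|x-s|\le\eps/5$. Harnack's inequality, applied along a
chain of at most $C(d)$ balls of radius $\eps/50$ centered in this set, yields
\begin{equation}\label{eq:harnack}
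F-u(y)\le w(y)\le Cw(x_0)=C(20\alpha)^\gamma .
\end{equation}

Next let $r=1+\eps/10$. We have $u\le F$ on $|x|=r$ and $u\le M$ on $|x|=1+\delta$.
Comparing $u$ with the radial $p$-harmonic function that takes these boundary values,
and using the mean value theorem, we find
\begin{equation}\label{eq:radial}
F-u(y)\ge(F-M)\,\frac{r^{-\gamma}-(1+\eps/5)^{-\gamma}}{r^{-\gamma}-(1+\delta)^{-\gamma}}
\ge c\,(F-M)\,\frac\eps\delta .
\end{equation}
Together, \eqref{eq:harnack} and \eqref{eq:radial} give
$F-M\le C\delta\alpha^\gamma/\eps$.
\end{proof}

\section{Uniform convergence near the sphere: Proof of Theorem \ref{t:2}}\label{s:unif}

The statement about gradients is \eqref{eq:grad}. For the uniform bound, fix
$\delta\in(0,\frac12)$ and note that $1-\gamma\delta\le(1+\delta)^{-\gamma}\le1$. By
Theorem \ref{t:1}, for all small $\eps$,
\begin{equation}\label{eq:sphere}
|u-v|\le\delta\quad\text{and}\quad|u-A_*|\le2\gamma\delta\qquad\text{on }\partial B(0,1+\delta).
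\end{equation}
We treat three regions in turn. Here $C$ may also depend on $\tau$.

\smallskip
\noindent{\bf Outside $\bar B(0,1+\delta)$.}
Both $u$ and $v$ are $p$-harmonic here and vanish at infinity. By \eqref{eq:sphere} and
(F3), $|u-v|\le\delta$.

\smallskip
\noindent{\bf On $G=\bar B(0,1+\delta)\setminus N$.}
Lemma \ref{l:res} with $D=B(0,1+\delta)$ shows that $u\ge A_*-2\gamma\delta$, because
the boundary data satisfy this inequality. If $\tau=\infty$, then $u\le1=A_*$. If
$\tau<\infty$, then $\alpha^\gamma/\eps\to\tau^\gamma$ stays bounded, and Lemma
\ref{l:sep} gives $u\le A_*+C\delta$. Hence in every case
\begin{equation}\label{eq:G}
|u-A_*|\le C\delta\qquad\text{on }G .
\end{equation}
On $G$ we also have $v=A_*U(\cdot/(1+\eps))\in[A_*-\gamma\delta,A_*]$, so
$|u-v|\le C\delta$.

\smallskip
\noindent{\bf In a cell $B_s$.}
On the cavity, $u=v=1$. In $B_s\setminus\Gamma$, the function $v$ is, by its
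definition, the Perron solution with data $1$ on the cavity and $A_*$ on
$\partial B_s$. By Lemma \ref{l:res}, $u$ is the Perron solution with data $1$ on the
cavity and $u$ on $\partial B_s$. Since $\partial B_s\subset G$, the two sets of data
differ by at most $C\delta$, by \eqref{eq:G}. So $|u-v|\le C\delta$ in $B_s$.

\smallskip
We conclude that $\limsup_{\eps\to0}\sup_{\R^d}|u-v|\le C\delta$. Letting $\delta\to0$
finishes the proof. \qed

\section{Concluding remarks}

\noindent{\bf 1.} Apart from the count $\eps^{d-1}|S|\to\sigma$, equidistribution enters
only in Step 2 of Lemma \ref{l:low}, where it is tested against one equicontinuous
family of functions. The anchors never have to be counted in small caps.

\medskip
\noindent{\bf 2.} Lemma \ref{l:cut} relies on the exponent $p^*$ being finite. The
argument as written therefore does not cover the case $p=d$, for which we refer to
\cite{GP}.

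\end{document}
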